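\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathit{Act}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\true}{\mathit{tt}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\begin{document}

\title{The Stone space of labelled transition systems,\\ level by level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Huth proved that the maximal elements of the domain of modal transition
systems form a Stone space, that image-finite labelled transition systems
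are dense in it, and that it is defined by an explicit set of
Hennessy-Milner formulas. We give a short proof. The maximal elements of a
finite mixed powerdomain correspond to sets of maximal elements. Hence the
projections between the finite approximations of the domain preserve
maximality, and K\"onig's lemma exhibits the maximal-points space as an
inverse limit of finite sets. Denseness, the logical characterization, and
the representation of maximal points by labelled transition systems are
read off from this limit. We also determine which labelled transition
systems the space identifies.
\end{abstract}

\section{Introduction}

A modal transition system \cite{LT88} specifies a process by saying which
transitions are required and which are permitted. Refinement narrows the
gap between the two, and a labelled transition system is a specification
with no gap left. Huth, Jagadeesan \& Schmidt \cite{HJS04} model refinement
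as the order of a bifinite domain $\D$. One therefore expects the maximal
elements of $\D$ to be labelled transition systems.

Huth \cite{Huth05} confirms this in two theorems. The central point is that
$\max(\D)$ is compact, a property that bifinite domains need not have. His
proof goes through logic. It describes all compact elements of $\D$ by
characteristic formulas and uses these to obtain full abstraction, a
criterion for maximality, and denseness. It shows next that every
Hennessy-Milner formula denotes Lawson-clopen sets, so that a certain family
of formulas defines a closed set $C_\Phi$. Denseness and a structural
analysis of $C_\Phi$ finally give $C_\Phi=\max(\D)$.

The aim of this paper is to obtain compactness from the order alone. The
domain $\D$ is by construction a limit of finite posets $D_n$. We compute
the maximal elements of each $D_n$ and conclude that
\[
\max(\D)=\varprojlim\, \max(D_n).
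\]
This takes Lemma~\ref{lem:max} and Proposition~\ref{prop:limit}, and a limit
of finite sets is a Stone space. The other assertions of Huth's two theorems
then have short direct proofs. Formulas are needed only for the equation
$\max(\D)=C_\Phi$, which mentions them. We need neither full abstraction,
nor a syntax for all compact elements, nor any topological property of
formulas. No result of \cite{Huth05} is used.

Computing maximal points along an inverse sequence is an established method,
due to Abramsky \cite{Abr05} and Alessi, Baldan \& Honsell \cite{ABH03} for
domains built with the Plotkin powerdomain. Our contribution is to show that
it works for $\D$, where Huth had considered such an approach and set it
aside.

\medskip\noindent\textbf{Outline of this paper:}
Section~\ref{sec:domain} recalls the systems and the construction of $\D$.
Section~\ref{sec:stone} proves Huth's two theorems.
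Section~\ref{sec:quotient} determines the equivalence on labelled transition
systems that $\max(\D)$ represents, correcting a claim made in
\cite{Huth05}. Section~\ref{sec:related} discusses earlier work and
Section~\ref{sec:conclusions} sums up.

\section{The domain and its finite levels}\label{sec:domain}

\subsection{Transition systems and refinement}

Throughout, $\alpha$ ranges over a fixed finite set $\act$ of events.

\begin{defi}
\begin{enumerate}
\item A \emph{mixed transition system} assigns to each state $s$ and each
event $\alpha$ two sets of states: the \emph{$a$-successors} $s^a_\alpha$
(asserted) and the \emph{$c$-successors} $s^c_\alpha$ (consistent). It is
\emph{image-finite} if all these sets are finite. It is \emph{modal} if
always $s^a_\alpha\subseteq s^c_\alpha$. It is a \emph{labelled transition
system} if always $s^a_\alpha=s^c_\alpha$, and we then write $s_\alpha$ for
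this set.
\item A relation $Q$ between the states of two such systems is a
\emph{refinement} if, for all $(s,t)\in Q$ and all $\alpha$,
\begin{enumerate}
\item each $s'\in s^a_\alpha$ has some $t'\in t^a_\alpha$ with
$(s',t')\in Q$, and
\item each $t'\in t^c_\alpha$ has some $s'\in s^c_\alpha$ with
$(s',t')\in Q$.
\end{enumerate}
We say that $t$ \emph{refines} $s$ if some refinement contains $(s,t)$.
States that refine each other are \emph{refinement-equivalent}.
\end{enumerate}
\end{defi}

Refinements compose, and between labelled transition systems they are the
bisimulations. We refer to a pointed system by its initial state.

\subsection{The domain as an inverse limit}

Our domain-theoretic terminology is that of \cite{AJ94}. The Lawson topology
of a bifinite domain $P$ is generated by the sets $\up k$, with $k$ compact,
and their complements. It is compact and Hausdorff, and it is discrete if
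$P$ is finite. By Zorn's lemma each element of $P$ lies below a member of
$\max(P)$, the set of maximal elements.

\begin{defi}[\cite{Hec90,Gun92,HJS04}]
\begin{enumerate}
\item The \emph{mixed powerdomain} $\M[P]$ of a bifinite domain $P$ consists
of the pairs $(L,U)$ in which $L$ is Scott-closed, $U$ is a Lawson-closed
upper set, and the \emph{mix condition} $L=\dn(L\cap U)$ holds. We put
$(L,U)\le(L',U')$ iff $L\subseteq L'$ and $U\supseteq U'$.
\item Let $F(P)=\prod_{\alpha}\M[P]$. The domain $\D$ is the initial
solution of $D\cong F(D)$.
\item The \emph{maximal-points space} $\X$ is $\max(\D)$ with the relative
Scott topology.
\end{enumerate}
\end{defi}

Here $\M$ is a locally continuous functor on bifinite domains
\cite{Hec90,Gun92}. We need its action only on continuous maps $f$ into
finite posets, where it is
\[
\M[f](L,U)=(\dn f(L),\up f(U)).
\]
The initial solution is given by the usual inverse limit construction
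\cite[Chapter~5]{AJ94}, which we spell out. Define finite posets $D_n$ and
projections $\rho_n\colon D_{n+1}\to D_n$ by
\[
D_0=\{\bot\},\qquad D_{n+1}=F(D_n),\qquad
\rho_0\text{ constant},\qquad \rho_{n+1}=F(\rho_n).
\]
Then $\D$ is the set of sequences $d=(\pi_n d)_{n\ge0}$ with
$\pi_n d\in D_n$ and $\rho_n(\pi_{n+1}d)=\pi_n d$, ordered coordinatewise.
The sets $\pi_n^{-1}(\up m)$ with $m\in D_n$ are the principal upper sets of
the compact elements. They are thus a base of the Scott topology, and the
sets $\pi_n^{-1}(m)$ are a base of clopens of the Lawson topology.

We write the order isomorphism $\D\cong F(\D)$ as
$d=((d^a_\alpha,d^c_\alpha))_\alpha$. This makes $\D$ the state set of a
mixed transition system $\mathcal D$. The isomorphism is constructed so as
to identify $\pi_{n+1}$ with $F(\pi_n)$, that is,
\begin{equation}\label{eq:unfold}
\pi_{n+1}d=\bigl((\dn\pi_n(d^a_\alpha),\ \up\pi_n(d^c_\alpha))\bigr)_\alpha .
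\end{equation}

Huth's theorems also mention the \emph{embedding} of \cite{HJS04}. It sends
each state of an image-finite modal transition system to a
refinement-equivalent state of $\mathcal D$. We use this property only to
recognize the embedding as a restriction of a map that we define ourselves.

\section{Stone space of maximal points}\label{sec:stone}

We first prove compactness, then denseness, and then the logical
characterization.

\subsection{Compactness from the finite levels}

\begin{lem}\label{lem:max}
Let $P$ be a bifinite domain in which $\max(P)$ is Lawson-closed, for
instance a finite one. The maximal elements of $\M[P]$ are exactly the pairs
$(\dn S,S)$ where $S\subseteq\max(P)$ is Lawson-closed.
\end{lem}

\begin{proof}
It suffices to show that these pairs form a cofinal antichain in $\M[P]$.
\begin{itemize}
\item They belong to $\M[P]$. The set $S$ is upper and the mix condition is
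clear. The set $\dn S$ is Scott-closed, trivially so if $P$ is finite. In
general, let $y\notin\dn S$. The Lawson-closed sets $S\cap\up k$, for compact
$k\le y$, form a filtered family with empty intersection. So one of them is
empty, and then $\up k$ is a Scott neighbourhood of $y$ that misses $\dn S$.
\item They are cofinal. Given $(L,U)$, put $S=U\cap\max(P)$. As $U$ is upper,
$U\subseteq\dn S$. So $L\subseteq\dn U\subseteq\dn S$, and
$(L,U)\le(\dn S,S)$.
\item They form an antichain. If $(\dn S,S)\le(\dn T,T)$, then
$T\subseteq S\subseteq\dn T$. The elements of $S$ are maximal, so
$S=T$.\qedhere
\end{itemize}
\end{proof}

For a family $S=(S_\alpha)_\alpha$ of Lawson-closed subsets of $\max(P)$ we
write
\[
[S]=((\dn S_\alpha,S_\alpha))_\alpha .
\]
For $P$ as in the lemma, these are exactly the maximal elements of $F(P)$. In
particular, if we put $X_n=\max(D_n)$, then $X_{n+1}$ consists of all $[S]$
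with each $S_\alpha\subseteq X_n$.

\begin{prop}\label{prop:limit}
We have $\rho_n(X_{n+1})\subseteq X_n$ for all $n$, and
\[
\X=\{d\in\D\mid \pi_n d\in X_n\text{ for all }n\}.
\]
\end{prop}

\begin{proof}
The inclusion is trivial for $n=0$. Assume it for $n$ and let
$[S]\in X_{n+2}$. Each $\rho_n(S_\alpha)$ is a subset of $X_n$, hence an upper
set. So $\rho_{n+1}[S]=[(\rho_n(S_\alpha))_\alpha]$, which lies in $X_{n+1}$.

A sequence whose coordinates are all maximal is maximal. Conversely, let
$d\in\X$. The sets $E_n=X_n\cap\up\pi_n d$ are finite and non-empty, and
$\rho_n(E_{n+1})\subseteq E_n$. K\"onig's lemma gives $x\in\D$ with
$\pi_n x\in E_n$ for all $n$. Then $d\le x$, so $d=x$.
\end{proof}

\begin{cor}\label{cor:stone}
\begin{enumerate}
\item The set $\X$ is Lawson-closed in $\D$. It is a Stone space with a base
consisting of the sets $\X\cap\pi_n^{-1}(m)$, where $n\ge0$ and $m\in X_n$.
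\item The elements of $\X$ are exactly the $[S]$ for which each $S_\alpha$ is
a compact subset of $\X$. In particular, $x^c_\alpha\subseteq\X$ and
$x^a_\alpha=\dn x^c_\alpha$ for all $x\in\X$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The set $\X=\bigcap_n\pi_n^{-1}(X_n)$ is Lawson-closed. In the relative
Lawson topology it is therefore compact and Hausdorff, with the stated sets
as a base of clopens. These sets are relatively Scott-open since
$\up m=\{m\}$ for $m\in X_n$. So the two relative topologies coincide.

(2) By (1), Lemma~\ref{lem:max} applies to $P=\D$, and the Lawson-closed
subsets of $\X$ are its compact subsets.
\end{proof}

\begin{exa}
For a single event, $D_1$ has the least element $(\emptyset,\{\bot\})$ and
the two maximal elements $(\emptyset,\emptyset)$ and $(\{\bot\},\{\bot\})$.
They say that a process may move, cannot move, and must move, respectively.
The sets $X_0,X_1,X_2,X_3,\dots$ are iterated powersets with
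$1,2,4,16,\dots$ elements.
\end{exa}

\subsection{Denseness of finite labelled transition systems}

The recursion~\eqref{eq:unfold} makes sense in every modal transition system,
whatever its branching.

\begin{defi}
For states $s$ of a modal transition system, let $h(s)=(h_n(s))_{n\ge0}$,
where $h_0(s)=\bot$ and
\begin{equation}\label{eq:h}
h_{n+1}(s)=\bigl((\dn h_n(s^a_\alpha),\ \up h_n(s^c_\alpha))\bigr)_\alpha .
\end{equation}
\end{defi}

The pairs in~\eqref{eq:h} satisfy the mix condition because
$s^a_\alpha\subseteq s^c_\alpha$, so $h_n(s)\in D_n$. Monotone maps $f$
satisfy $\dn f(\dn A)=\dn f(A)$ and $\up f(\up A)=\up f(A)$, so
$\rho_n\circ h_{n+1}=h_n$ by induction. Thus $h(s)\in\D$.

\begin{lem}\label{lem:h}
\begin{enumerate}
\item If $s$ is refinement-equivalent to a state $d$ of $\mathcal D$, then
$d=h(s)$. In particular, $h$ extends the embedding of \cite{HJS04}.
\item If $s$ is a state of a labelled transition system, then $h(s)\in\X$.
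\item The points $h(s)$, for $s$ a state of a finite acyclic labelled
transition system, are dense in $\X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q$ be a refinement from the given system to $\mathcal D$. We show
by induction on $n$ that $h_n(s)\le\pi_n d$ for all $(s,d)\in Q$. The case
$n=0$ is trivial. If the claim holds for $n$, then clauses (a) and (b) of
refinement give
\[
h_n(s^a_\alpha)\subseteq\dn\pi_n(d^a_\alpha)
\qquad\text{and}\qquad
\pi_n(d^c_\alpha)\subseteq\up h_n(s^c_\alpha).
\]
By~\eqref{eq:unfold} and~\eqref{eq:h} this is the claim for $n+1$. In the
same way a refinement in the opposite direction gives $\pi_n d\le h_n(s)$.

(2) If $h_n$ takes its values in $X_n$, as $h_0$ does, then~\eqref{eq:h} reads
\begin{equation}\label{eq:hlts}
h_{n+1}(s)=[(h_n(s_\alpha))_\alpha]\in X_{n+1}.
\end{equation}
So all coordinates of $h(s)$ are maximal.

(3) Make the disjoint union of $X_0,\dots,X_n$ a finite acyclic labelled
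transition system: $\bot\in X_0$ has no successors, and $[S]\in X_{j+1}$ has
$S_\alpha\subseteq X_j$ as its set of $\alpha$-successors.
By~\eqref{eq:hlts} and induction, $h_j(m)=m$ for $m\in X_j$. So for
$m\in X_n$ the basic open set $\X\cap\pi_n^{-1}(m)$ contains $h(m)$.
\end{proof}

\subsection{Maximality in Hennessy-Milner logic}

We now recall the definition of $C_\Phi$ from \cite{Huth05}.

\begin{defi}
\begin{enumerate}
\item Formulas are given by
$\phi::=\true\mid\neg\phi\mid\phi\land\phi\mid\dia\alpha\phi$, with $\lor$
defined by De Morgan's law and $[\alpha]=\neg\dia\alpha\neg$. A formula has a
denotation $\sem\phi^\mu\subseteq\D$ in each mode $\mu\in\{a,c\}$. With
$\bar\mu$ for the other mode,
\begin{align*}
\sem\true^\mu&=\D, &
\sem{\phi\land\psi}^\mu&=\sem\phi^\mu\cap\sem\psi^\mu,\\
\sem{\neg\phi}^\mu&=\D\setminus\sem\phi^{\bar\mu}, &
\sem{\dia\alpha\phi}^\mu&=\{d\mid d^\mu_\alpha\cap\sem\phi^\mu\ne\emptyset\}.
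\end{align*}
\item A \emph{term} is $\bot$ or a finite, possibly empty, sum of expressions
$\alpha_\true.q$ and $\alpha_\bot.q$, where $q$ is a term. Let
$\phi_\bot=\true$. For a sum $p$, let
\[
\phi_p=\bigwedge_\alpha\Bigl(\,
\bigwedge_{\alpha_\true.q\text{ in }p}\dia\alpha\phi_q\ \land\
[\alpha]\bigvee_{\alpha_v.q\text{ in }p}\phi_q\Bigr),
\]
where $v$ ranges over $\{\true,\bot\}$. (When the disjunction is empty, the
last conjunct has the same denotations as $\neg\dia\alpha\true$, the form
that \cite{Huth05} uses for sums with at most one summand.)
\item The set $\Phi$ consists of all formulas
\[
[\delta_1]\cdots[\delta_r]\,(\dia\alpha\phi_p\lor\neg\dia\alpha\phi_p)
\]
with $r\ge0$, events $\delta_1,\dots,\delta_r,\alpha$, and a term $p$. We put
$C_\Phi=\bigcap_{\psi\in\Phi}\sem\psi^a$.
\end{enumerate}
\end{defi}

Disjunction denotes union, and $d\in\sem{[\alpha]\phi}^a$ iff
$d^c_\alpha\subseteq\sem\phi^a$. Hence $d\in C_\Phi$ iff every $e$ that is
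reachable from $d$ by zero or more $c$-transitions satisfies
\begin{equation}\label{eq:test}
e\in\sem{\dia\alpha\phi_p}^c\ \Longrightarrow\ e\in\sem{\dia\alpha\phi_p}^a
\qquad\text{for all $\alpha$ and $p$.}
\end{equation}

\begin{lem}\label{lem:modes}
Every formula $\phi$ satisfies $\sem\phi^a\cap\X=\sem\phi^c\cap\X$ and
$\sem\phi^a\subseteq\sem\phi^c$.
\end{lem}

\begin{proof}
Since $d\le e$ means $d^a_\alpha\subseteq e^a_\alpha$ and
$d^c_\alpha\supseteq e^c_\alpha$ for all $\alpha$, structural induction shows
that $\sem\phi^a$ is an upper set and $\sem\phi^c$ a lower set.

The equation is also proved by structural induction, in which $\true$, $\neg$
and $\land$ are immediate. For $\dia\alpha\phi$, let $x\in\X$ and use
Corollary~\ref{cor:stone}(2). The upper set $\sem\phi^a$ meets
$x^a_\alpha=\dn x^c_\alpha$ iff it meets $x^c_\alpha$. As
$x^c_\alpha\subseteq\X$, by induction this happens iff $\sem\phi^c$ meets
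$x^c_\alpha$.

For the inclusion, let $d\in\sem\phi^a$ and choose $x\in\X$ above $d$. Then
$x\in\sem\phi^a$, so $x\in\sem\phi^c$, so $d\in\sem\phi^c$.
\end{proof}

\begin{rem}
In \cite{Huth05} the set $d^a_\alpha$ is sometimes replaced by
$d^a_\alpha\cap d^c_\alpha$. By the mix condition these two sets meet the
same upper sets, so no denotation changes.
\end{rem}

\begin{lem}\label{lem:char}
For each $m\in X_n$ there is a term $p(m)$ with
$\sem{\phi_{p(m)}}^a=\pi_n^{-1}(m)$.
\end{lem}

\begin{proof}
For $n=0$ take the term $\bot$. For $m=[S]\in X_{n+1}$ take
$p(m)=\sum_\alpha\sum_{k\in S_\alpha}\alpha_\true.p(k)$. By induction,
$d\in\sem{\phi_{p(m)}}^a$ iff
\begin{equation}\label{eq:sandwich}
\pi_n(d^c_\alpha)\subseteq S_\alpha\subseteq\pi_n(d^a_\alpha)
\qquad\text{for all }\alpha.
\end{equation}
Each $S_\alpha$ consists of maximal elements. So by~\eqref{eq:unfold},
condition~\eqref{eq:sandwich} is equivalent to $[S]\le\pi_{n+1}d$, and hence
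to $\pi_{n+1}d=[S]$.
\end{proof}

We can now prove the main theorem of \cite[Section~3.5]{Huth05}.

\begin{thm}[Huth]\label{thm:one}
We have $\max(\D)=C_\Phi$, and this set is Lawson-closed. The space $\X$ is a
Stone space, and the embeddings of pointed image-finite labelled transition
systems form a dense subset of it.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:stone}(1) and Lemma~\ref{lem:h}, only the equation
remains. The set $\X$ is closed under $c$-transitions by
Corollary~\ref{cor:stone}(2), and its points satisfy~\eqref{eq:test} by
Lemma~\ref{lem:modes}. So $\X\subseteq C_\Phi$.

For the converse we show $\pi_n(C_\Phi)\subseteq X_n$ by induction on $n$,
the case $n=0$ being trivial. Let $d\in C_\Phi$. Its $c$-successors lie in
$C_\Phi$, so $S_\alpha=\pi_n(d^c_\alpha)$ is a subset of $X_n$. Let
$k\in S_\alpha$. Then $d^c_\alpha$ meets
\[
\pi_n^{-1}(k)=\sem{\phi_{p(k)}}^a\subseteq\sem{\phi_{p(k)}}^c .
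\]
By~\eqref{eq:test}, $d^a_\alpha$ meets $\sem{\phi_{p(k)}}^a$, which says that
$k\in\pi_n(d^a_\alpha)$. Thus~\eqref{eq:sandwich} holds, and
$\pi_{n+1}d=[S]\in X_{n+1}$.
\end{proof}

\subsection{Maximal points as labelled transition systems}

By Corollary~\ref{cor:stone}(2), setting $x_\alpha=x^c_\alpha$ defines a
labelled transition system $\mathcal X$ with state set $\X$. It yields the
companion theorem of \cite[Section~3.6]{Huth05}.

\begin{thm}[Huth]\label{thm:two}
\begin{enumerate}
\item The map $h$ extends the embedding of \cite{HJS04} to all pointed modal
transition systems, and it sends labelled transition systems into $\X$.
\item Each $x\in\X$, as a state of $\mathcal D$, is refinement-equivalent to
a state of a labelled transition system, namely to $x$ in $\mathcal X$.
\item The map $x\mapsto(x_\alpha)_\alpha$ is a bijection from $\X$ onto
$\prod_\alpha\mathcal C(\X)$, where $\mathcal C(\X)$ is the set of compact
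subsets of $\X$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) is contained in Lemma~\ref{lem:h}, and item (3) is
Corollary~\ref{cor:stone}(2).

For (2), the relation $\{(d,x)\in\D\times\X\mid d\le x\}$ is a refinement
from $\mathcal D$ to $\mathcal X$. Indeed, $d\le x$ gives
$d^a_\alpha\subseteq x^a_\alpha=\dn x_\alpha$, which is clause (a), and
$x_\alpha\subseteq d^c_\alpha$, which implies clause (b). The relation
$\{(x,x)\mid x\in\X\}$ is a refinement from $\mathcal X$ to $\mathcal D$,
because $x_\alpha=x^c_\alpha\subseteq x^a_\alpha\cap\X$.
\end{proof}

\section{Application to process equivalence}\label{sec:quotient}

In \cite{Huth05} the space $\X$ is described as the quotient of \emph{all}
labelled transition systems by bisimilarity. The proof given there for
Theorem~\ref{thm:two}(1) accordingly asserts that every system is
refinement-equivalent to its image in $\D$. Both of these further claims fail
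in that generality. The finite levels show what holds instead.

Following \cite{HM85}, let $\sim_0$ relate all states of labelled transition
systems. Let $s\sim_{n+1}t$ if, for each $\alpha$, every $\alpha$-successor
of either state is $\sim_n$-related to an $\alpha$-successor of the other.
Write $s\sim_\omega t$ if $s\sim_n t$ for all $n$. Bisimilar states are
$\sim_\omega$-related. Call a labelled transition system \emph{closed} if all
its sets $h(s_\alpha)$ are closed in $\X$. Image-finite systems are closed.

\begin{prop}\label{prop:quotient}
The map $h$ identifies $\X$ with
\begin{enumerate}
\item the pointed labelled transition systems modulo $\sim_\omega$, and
\item the pointed closed labelled transition systems modulo bisimilarity.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:two}(2) and Lemma~\ref{lem:h}(1), $h$ is the identity on
the states of $\mathcal X$. So $\mathcal X$ is closed, and $h$ is onto in both
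cases. By~\eqref{eq:hlts} and induction, $h_n(s)=h_n(t)$ iff $s\sim_n t$.
This proves~(1).

For (2), let $s$ be a state of a closed system. By~\eqref{eq:unfold}
and~\eqref{eq:hlts}, the closed subsets $h(s)_\alpha$ and $h(s_\alpha)$ of
$\X$ have the same image under every $\pi_n$. So they meet the same basic
open sets, and are equal. The graph of $h$ is therefore a bisimulation
between the system and $\mathcal X$. Hence states of closed systems with the
same image are bisimilar. The converse follows from~(1).
\end{proof}

\begin{exa}
The classical example separating $\sim_\omega$ from bisimilarity shows that
closedness cannot be dropped. Let $s$ have an $\alpha$-transition to an
$\alpha$-chain of each finite length. Let $t$ have these transitions and one
more, to a state whose only transition is an $\alpha$-loop. That state is
$\sim_n$-related to the chain of length $n$ but bisimilar to no finite chain.
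So $h(s)=h(t)$, although $s$ and $t$ are not bisimilar. By
Lemma~\ref{lem:h}(1), $s$ and $t$ cannot both be refinement-equivalent to
states of $\mathcal D$.
\end{exa}

Thus no extension of the embedding sends every system to a
refinement-equivalent point. By Lemma~\ref{lem:h}(1), the map $h$ does so for
every system that has such a point.

\section{Related work}\label{sec:related}

Theorems~\ref{thm:one} and~\ref{thm:two}, including the set $\Phi$, are due
to Huth \cite{Huth05}, whose proof is the only earlier one we know. In
Section~3.5 of that paper he observes that a suitable finitely branching tree
of compact elements would give compactness. He turns to logic because bounded
elements of a candidate tree may be incomparable. The sets $X_n$, linked by
the maps $\rho_n$, avoid this problem. Each of their elements resolves all
choices up to one common depth, so a point $d$ satisfies $m\le\pi_n d$ for at
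most one $m\in X_n$.

Abramsky \cite{Abr05}, in a paper based on lectures from 1988, presents the
finitary non-well-founded sets both as the solution of a Vietoris equation
over Stone spaces and as the maximal points of a domain defined with the
Plotkin powerdomain. Corollary~\ref{cor:stone} is the counterpart for the
mixed powerdomain.

Alessi, Baldan \& Honsell \cite{ABH03} are closest in method. Their
$\mathit{SFP}^M$-domains are limits of finite posets along projections that
preserve maximal elements. They show that taking maximal points commutes with
such limits and with several constructors, including the Plotkin powerdomain.
The second half of the proof of Proposition~\ref{prop:limit} is a direct
proof of an instance of their limit principle. Lemma~\ref{lem:max} and the
first half of that proof show that the defining sequence of $\D$ is of this
kind, whereas Huth \cite[Section~5]{Huth05} expected $\D$ to lie outside
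their class.

Worrell \cite{Wor05} and Ad\'amek et al.\ \cite{AMMS11} study the inverse
limit of the iterated finite powersets and describe it by compactly branching
and by modally saturated trees. Gumm \& Taheri \cite{GT22} relate saturated
Kripke structures to Vietoris coalgebras. On labelled transition systems our
maps $h_n$ form the standard cone to that inverse sequence. Once $\X$ is
identified with its limit, Proposition~\ref{prop:quotient} is a version of
facts familiar from this literature.

The formulas in Lemma~\ref{lem:char} are the usual characteristic formulas of
finite trees, in the tradition of Hennessy \& Milner \cite{HM85} and Larsen
\cite{Lar89}. That lemma is a special case of Huth's lemma on characteristic
formulas, and Lemma~\ref{lem:modes} also has counterparts in \cite{Huth05}.
We have proved both directly, and neither plays a part in compactness.

\section{Conclusions}\label{sec:conclusions}

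The compactness of $\max(\D)$ rests on one inequality in the mixed
powerdomain: $(L,U)\le(\dn S,S)$ for $S=U\cap\max(P)$. Applied to the finite
levels, it shows that the projections preserve maximality, so that $\max(\D)$
is a limit of finite sets. Applied to $\D$ itself, it shows that a maximal
point is a family of compact sets of maximal points. Denseness and the
characterization by formulas follow by induction on the level. The same
description shows that the space represents all labelled transition systems
up to $\sim_\omega$, and the closed ones up to bisimilarity.

\end{document}
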